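\documentclass[aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}

\begin{document}

\title{Edge modes created by weak disorder at topological multicritical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Topological chains with extended couplings can host a number $w_{mc}$ of localized edge modes at multicritical points, where the gap closes with a dynamical exponent $z\ge2$. Recent numerical studies suggested that these points survive weak disorder. In this work, we prove that arbitrarily weak disorder changes the number of edge modes, and we determine the new number. We consider two-band chains of class BDI with any finite coupling range and with bounded, independent, nondegenerate disorder of strength $\sigma$. If the gap closes at one momentum with even $z$, the disordered chain has exactly $w_{mc}+z/2$ edge modes. If it closes at $q$ momenta with the same $z$, and $qz$ is even, it has exactly $w_{mc}+qz/2$. For all other points with $z\ge2$ we obtain upper and lower bounds, and at least one mode is always gained. The localization lengths of the new modes scale as $\sigma^{-2/(2z-1)}$, with amplitudes given by a white-noise equation of order $z$. For even $z$, the number of edge modes equals the number of midgap entanglement levels of the clean ground state, so disorder supplies exactly the modes that are missing from the Li--Haldane correspondence at these points. Finally, we obtain the weak-disorder phase diagram near the multicritical points of the third-neighbor chain in closed form.
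\end{abstract}

\maketitle

\section{Introduction}

The closing of a bulk gap does not always destroy topological edge modes \cite{VJP,JV,VTJP}. A translation-invariant two-band chain of class BDI is described by a complex function $f(\zeta)$. Its zeros inside the unit circle count the edge modes, while its zeros on the circle make the bulk gapless \cite{VJP}. A zero of order $z\ge2$ on the circle gives a multicritical point with dispersion $E\propto|k-k_0|^z$.

Kumar and Marra \cite{KM} identified topologically nontrivial points of this kind in a chain with couplings up to third neighbors. Their points have $z=2$ and carry $w_{mc}=1$ edge mode. From numerical data, they concluded that weak disorder only displaces these points, and that strong disorder produces a localized phase with two edge modes. Chou and Yu \cite{CY} then constructed multicritical points with arbitrary $z$. They found that the entanglement spectrum there can contain more midgap levels than the open chain has edge modes, in violation of the Li--Haldane correspondence \cite{LH,Fid}. They also reported that this mismatch tolerates moderate disorder.

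It is well known that disorder can induce topological phases \cite{TAI,MS}. It can also insert intermediate phases where the clean invariant jumps by more than one \cite{Altland,LLK}. For the nearest-neighbor Kitaev chain, the zero-mode equation maps to a Schr\"odinger equation with a random potential \cite{DSV,AWT}, whose band-edge behavior is known exactly \cite{Halperin,DG,SSB1}. This accounts for $z=2$ at the shortest range. The rescaling of a noisy Jordan block goes back to Pinsky and Wihstutz \cite{PW}. For a block of size $z$, Sadel and Vir\'ag \cite{SV} obtained a diffusion limit of the matrix product over lengths of order $\sigma^{-2/(2z-1)}$. Such a limit does not by itself determine the number of edge modes, which depends on the signs of all Lyapunov exponents of an infinite chain.

In this work, we determine these signs for arbitrary coupling range and arbitrary $z\ge2$. The outcome is a simple rule. When the zeros on the unit circle have a common order and their total number is even, weak disorder turns exactly half of them into edge modes. The rule does not depend on the remaining zeros or on the distribution of the disorder, provided that a nondegeneracy condition holds. In particular, the nontrivial points of Ref.~\cite{KM} have two edge modes at every sufficiently weak nonzero disorder, and their trivial quadratic points acquire one. At the even-$z$ points of Ref.~\cite{CY}, the number of edge modes becomes equal to the entanglement count. We state and discuss the results in the main text and prove them in the Appendices.

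\section{Model and Multicritical Points}

We consider the extended Su--Schrieffer--Heeger chain \cite{SSH} of range $r$ on the half line,
\begin{equation}
H=\sum_{n\ge0}\sum_{\alpha=0}^{r}\Gamma_\alpha(n)\left(c^\dagger_{n+\alpha,a}c_{n,b}+\text{h.c.}\right),
\qquad \Gamma_\alpha(n)=\Gamma_\alpha+\sigma v_\alpha(n).
\label{H}
\end{equation}
The couplings are real and $\Gamma_0\Gamma_r\neq0$. The vectors $v(n)=(v_0(n),\dots,v_r(n))$ are independent, identically distributed and bounded, with zero mean. Components with the same $n$ may be correlated, and some may vanish. The extended Kitaev chain \cite{Kitaev} has the same zero-mode equations, with two Majorana species in place of the two sublattices. The model of Ref.~\cite{KM} is the case $r=3$.

The clean chain is described by
\begin{equation}
f(\zeta)=\sum_{\alpha=0}^r\Gamma_\alpha\zeta^\alpha,\qquad E(k)=\pm|f(e^{ik})|.
\end{equation}
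Let $w_{mc}$ be the number of zeros of $f$ inside the unit circle, counted with multiplicity. Let $\zeta_1,\dots,\zeta_p$ be the distinct zeros on the circle and $m_1,\dots,m_p$ their orders. The dynamical exponent is $z=\max_jm_j$, and we assume $z\ge2$. We label the zeros so that exactly the first $q$ have order $z$, and we write
\begin{equation}
N_c=\sum_{j=1}^pm_j,\qquad D=qz,\qquad d=\lfloor D/2\rfloor .
\end{equation}
Thus $N_c=D$ when all the zeros on the circle have the same order. For $j\le q$ we define $c_j\neq0$ by
\begin{equation}
f(\zeta_j(1+t))=c_jt^z+O(t^{z+1}).
\end{equation}

The disorder acts on the gap-closing momenta through the variables $u_j(n)=\sum_\alpha v_\alpha(n)\zeta_j^\alpha$. Our nondegeneracy condition is
\begin{equation}
\det\left[\E\,u_j\overline{u_l}\,\right]_{j,l=1}^{p}\neq0 .
\label{nondeg}
\end{equation}
If the gap closes at a single momentum, this only requires that $u_1$ is not identically zero. Disorder in any one coupling is then enough. In general, the Vandermonde determinant shows that Eq.~\eqref{nondeg} holds if the components of $v(n)$ are independent and $p$ consecutive ones have nonzero variance. Some condition is necessary, because the disorder $\Gamma_\alpha(n)=\Gamma_\alpha[1+\sigma v(n)]$, with a scalar $v(n)$, leaves the zero modes unchanged.

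\section{Topological invariant}

We take $\sigma$ small enough that $\Gamma_0(n)$ and $\Gamma_r(n)$ stay away from zero. On sublattice $b$ the zero-energy equations are triangular with diagonal entries $\Gamma_0(n)$, so they have no nonzero solution. On sublattice $a$ they read
\begin{equation}
\sum_{\alpha=0}^r\Gamma_\alpha(n)\psi_{n+\alpha}=0,\qquad n\ge0.
\label{rec}
\end{equation}
The number $w$ of edge modes is the dimension of the space of square-summable solutions. At $\sigma=0$ it equals $w_{mc}$ \cite{VJP}.

With $x_n=(\psi_n,\dots,\psi_{n+r-1})$, Eq.~\eqref{rec} becomes $x_{n+1}=A_nx_n$ with independent transfer matrices $A_n$. Their Lyapunov exponents $\gamma_1\ge\dots\ge\gamma_r$ replace the logarithms of the moduli of the zeros. By the Oseledets theorem \cite{Arnold}, almost surely
\begin{equation}
\#\{i:\gamma_i<0\}\le w\le\#\{i:\gamma_i\le0\}.
\label{count}
\end{equation}
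Each negative exponent gives an edge mode with localization length $\xi=1/|\gamma_i|$. The number of negative exponents is the edge index of a disordered chiral chain \cite{GS}.

We will compare $w$ with a property of the clean ground state. Suppose that $N_c=D$ and that $z$ is even. On the unit circle we have $(\zeta-\zeta_j)^2=-\zeta\zeta_j|\zeta-\zeta_j|^2$. Hence $f/|f|$ is smooth, with winding number
\begin{equation}
w_{\rm ent}=w_{mc}+N_c/2 .
\label{went}
\end{equation}
The midgap entanglement levels of a half chain correspond to the kernel and cokernel of the Toeplitz operator with symbol $f/|f|$. There are exactly $w_{\rm ent}$ of them \cite{BS}. The inequality $w_{\rm ent}\neq w_{mc}$ is the mismatch found in Ref.~\cite{CY}.

\section{Topological Multicritical Points with Disorder}

We first motivate the relevant scale. Inserting $\psi_n=\sum_{j\le q}\zeta_j^n\phi_j(\kappa n)$ with slowly varying envelopes into Eq.~\eqref{rec} gives a kinetic term of order $\kappa^z$. The disorder, averaged over $1/\kappa$ cells, has size $\sigma\kappa^{1/2}$. The two balance at
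\begin{equation}
\kappa=\sigma^{2/(2z-1)} .
\end{equation}
This suggests the continuum equations
\begin{equation}
\frac{d^z\phi_j}{dx^z}=\sum_{l=1}^q\Xi_{jl}(x)\phi_l,\qquad j=1,\dots,q,
\label{cont}
\end{equation}
in which complex-conjugate zeros carry complex-conjugate envelopes. Here $\Xi$ is a Gaussian white noise. Its covariance is the average over $n$ of the covariance of the matrices with entries
\begin{equation}
-(\zeta_l/\zeta_j)^n\,u_l/c_j .
\label{noise}
\end{equation}
Equation~\eqref{cont} is a real system of dimension $D$. We denote its Lyapunov exponents by $\lambda_1\ge\dots\ge\lambda_D$. Appendices~\ref{appA}--\ref{appC} prove that it describes the infinite lattice in the following sense.

\begin{theorem}\label{T1}
Let $z\ge2$ and assume Eq.~\eqref{nondeg}.

(i) The $\lambda_i$ are distinct and satisfy $\lambda_i=-\lambda_{D+1-i}$. In particular, $\lambda_1>\dots>\lambda_d>0$.

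(ii) As $\sigma\to0$, there are $r-N_c$ lattice exponents that stay away from zero, and exactly $w_{mc}$ of them are negative. The remaining exponents $\gamma^c_1\ge\dots\ge\gamma^c_{N_c}$ satisfy
\begin{equation}
\frac{\gamma^c_i}{\kappa}\to\lambda_i,\quad
\frac{\gamma^c_{N_c+1-i}}{\kappa}\to-\lambda_i\quad(1\le i\le d),
\qquad
\frac{\gamma^c_i}{\kappa}\to0\quad(d<i\le N_c-d).
\end{equation}
\end{theorem}

For small $\sigma$, at least $w_{mc}+d$ exponents are therefore strictly negative, and at least $r-N_c-w_{mc}+d$ are strictly positive. Equation~\eqref{count} now gives our main result.

\begin{theorem}\label{T2}
Under the same assumptions, there is $\sigma_0>0$ such that for each $0<\sigma<\sigma_0$, almost surely,
\begin{equation}
w_{mc}+d\le w\le w_{mc}+N_c-d .
\label{bounds}
\end{equation}
If all the zeros on the unit circle have the same order and $N_c$ is even, then
\begin{equation}
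w=w_{mc}+N_c/2 .
\label{main}
\end{equation}
In all cases, $w_{mc}$ modes keep bounded localization lengths as $\sigma\to0$, and $d$ further modes have $\xi_i=[1+o(1)]/(\kappa\lambda_i)$.
\end{theorem}

The mechanism has two parts. First, the continuum equation is statistically invariant under $x\to-x$, even if the lattice has no reflection symmetry. Its exponents thus occur in opposite pairs. Second, the noise mixes all $D$ components and keeps the exponents apart. No pair can remain at zero, so each pair contributes one edge mode. Since $d\ge1$, every point with $z\ge2$ gains at least one mode. Table~\ref{tab} lists examples.

\begin{table}[h]
\caption{Edge modes at $\sigma=0$ and at weak nondegenerate disorder. The first two rows are the quadratic points $M_1$ of Ref.~\cite{KM}, and the fourth row contains the points of Ref.~\cite{CY}. The last column refers to the $d$ new modes.}
\label{tab}
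\begin{ruledtabular}
\begin{tabular}{lccc}
$f(\zeta)$ & clean & disordered & $\xi$\\
\hline
$(1+\zeta)^2(\Gamma_0+\Gamma_3\zeta)$, $|\Gamma_0|<|\Gamma_3|$ & $1$ & $2$ & $\sigma^{-2/3}$\\
$(1+\zeta)^2(\Gamma_0+\Gamma_3\zeta)$, $|\Gamma_0|>|\Gamma_3|$ & $0$ & $1$ & $\sigma^{-2/3}$\\
$(1+\zeta)^3$ & $0$ & $1$ or $2$ & $\sigma^{-2/5}$\\
$\zeta^\alpha(1+\zeta)^z$, $z$ even, $\alpha\ge0$ & $\alpha$ & $\alpha+z/2$ & $\sigma^{-2/(2z-1)}$\\
$(1-2\zeta\cos k_0+\zeta^2)^z$, $0<k_0<\pi$, $z\ge2$ & $0$ & $z$ & $\sigma^{-2/(2z-1)}$
\end{tabular}
\end{ruledtabular}
\end{table}

For $q=1$, Eq.~\eqref{cont} is a scalar equation with noise variance $\E u_1^2/c_1^2$. Rescaling $x$ gives
\begin{equation}
\frac1{\xi_i}\simeq\ell_i(z)\left(\frac{\sigma^2\,\E u_1^2}{c_1^2}\right)^{1/(2z-1)},\qquad i=1,\dots,\lfloor z/2\rfloor,
\end{equation}
where $\ell_i(z)$ are the positive exponents for unit variance. The ratios of these localization lengths therefore depend on $z$ alone.

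For even $z$, Eqs.~\eqref{went} and \eqref{main} give
\begin{equation}
w=w_{\rm ent}.
\end{equation}
The entanglement spectrum of the clean multicritical point thus predicts the edge modes of the weakly disordered chain. Appendix~\ref{appD} extends this identity, as an identity of signed indices, to chains with couplings in both directions. This covers all the even-$z$ points of Ref.~\cite{CY}, with disorder in their nonzero couplings, and it limits the robustness of the mismatch reported there. Our statement does not apply to chains shorter than $1/\kappa$ or to disorder that violates Eq.~\eqref{nondeg}.

If $N_c=D$ is odd, Eq.~\eqref{bounds} leaves two values, and the leading scale cannot distinguish between them. Indeed, the replacement $\Gamma_\alpha(n)\to e^{-\alpha t}\Gamma_\alpha(n)$ maps $\psi_n$ to $e^{tn}\psi_n$ and shifts every exponent by $t$. The middle exponent is $o(\kappa)$, so suitable shifts $t=o(\kappa)$ realize both values. On the scale $\kappa$, such a point lies on the transition between the two middle phases.

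\section{Phase diagram at weak disorder}

We now move away from the multicritical point, in the case of a single gap-closing momentum.

\begin{theorem}\label{T3}
Let $\zeta_1=\pm1$ be the only zero of $f$ on the unit circle, with order $z\ge2$, and let $\E u_1^2>0$. Let $\sigma\to0$ along a sequence, and let the mean couplings be those of polynomials $f_\sigma\to f$ of degree $r$ such that
\begin{equation}
\kappa^{-z}f_\sigma(\zeta_1(1+\kappa s))\to c_1P(s),
\end{equation}
where $P$ is a real monic polynomial of degree $z$. Then $r-z$ exponents stay away from zero, and $w_{mc}$ of them are negative. The other $z$ exponents, divided by $\kappa$, converge to the Lyapunov exponents of $P(d/dx)\phi=\Xi_{11}\phi$, which are distinct.
\end{theorem}

Hence the phase diagram in this scaling window is the same for all chains with a given $z$, up to a shift of $w$ by $w_{mc}$ and a rescaling of the axes.

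We apply this to the model of Ref.~\cite{KM}, with $\Gamma_0,\Gamma_2>0$ and $\Gamma_0\neq\Gamma_2,\Gamma_2/3$. The point $M_1$ lies at $\Gamma_1=(3\Gamma_0+\Gamma_2)/2$ and $\Gamma_3=(\Gamma_2-\Gamma_0)/2$, where
\begin{equation}
f(\zeta)=(1+\zeta)^2(\Gamma_0+\Gamma_3\zeta),\qquad c_1=(3\Gamma_0-\Gamma_2)/2 .
\end{equation}
It has $w_{mc}=1$ for $\Gamma_0<\Gamma_2/3$ and $w_{mc}=0$ for $\Gamma_0>\Gamma_2/3$. The map $\psi_n\to(-1)^n\psi_n$ carries all the results over to the second point $M_2$.

We add independent disorder to $\Gamma_1$ and $\Gamma_3$, uniform on $[-\eta_1,\eta_1]$ and $[-\eta_2,\eta_2]$, and send $\eta_{1,2}\to0$ at a fixed ratio. We also displace the means of these couplings by $\delta_1$ and $\delta_3$. Define
\begin{equation}
\mu_1=\frac{\delta_1+3\delta_3}{\Gamma_2-3\Gamma_0},\qquad
\mu_0=\frac{2(\delta_1+\delta_3)}{\Gamma_2-3\Gamma_0},\qquad
K^3=\frac{2(\eta_1^2+\eta_2^2)}{3(\Gamma_2-3\Gamma_0)^2}.
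\end{equation}
The scaling window is $\mu_1=O(K)$ and $\mu_0=O(K^2)$. There, for $t=O(K)$, we have $f_\sigma(-1-t)/c_1=t^2+2\mu_1t+\mu_0+O(K^3)$. In lattice units the limiting equation is
\begin{equation}
\phi''+2\mu_1\phi'+\mu_0\phi=V\phi,\qquad \E\,V(x)V(x')=2K^3\delta(x-x').
\end{equation}
As for the Kitaev chain \cite{DSV,AWT}, the substitution $\phi=e^{-\mu_1x}\tilde\phi$ gives the white-noise Schr\"odinger equation $\tilde\phi''=(\mu_1^2-\mu_0+V)\tilde\phi$. Its exponents are known to be $\pm K\mathcal G[(\mu_1^2-\mu_0)/K^2]$ \cite{Halperin,DG,CLTT}, where
\begin{equation}
\mathcal G(y)=\frac12\frac{d}{dy}\ln\left[\Ai^2(y)+\Bi^2(y)\right]
=\frac12\,\frac{\int_0^\infty t^{1/2}e^{yt-t^3/12}\,dt}{\int_0^\infty t^{-1/2}e^{yt-t^3/12}\,dt}.
\end{equation}
The derivative of $\mathcal G$ is half a variance, so $\mathcal G$ is strictly increasing. It behaves as $1/(4|y|)$ for $y\to-\infty$ and as $\sqrt y$ for $y\to+\infty$. Theorem~\ref{T3} gives
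\begin{equation}
\gamma^c_{1,2}=-\mu_1\pm K\,\mathcal G\!\left(\frac{\mu_1^2-\mu_0}{K^2}\right)+o(K).
\label{gpm}
\end{equation}
The error is uniform on bounded parts of the window, because the theorem holds along every sequence.

To leading order, the phase boundaries are thus the two curves
\begin{equation}
\mu_0=\mu_1^2-K^2\,\mathcal G^{-1}(|\mu_1|/K),\qquad \mu_1>0\ \text{ or }\ \mu_1<0.
\label{bdry}
\end{equation}
Above the curve with $\mu_1>0$ we have $w=w_{mc}+2$. Above the curve with $\mu_1<0$ we have $w=w_{mc}$. The remaining region, which contains the whole line $\mu_1=0$, has $w=w_{mc}+1$. Since $\mathcal G>0$, the two exponents in Eq.~\eqref{gpm} never vanish together. No junction of three phases is left in the scaling window, and the clean multicritical point lies in the interior of the middle phase.

At that point, $\mathcal G(0)=3^{1/3}\Gamma(2/3)/[2\Gamma(1/3)]\approx0.3645$, where $\Gamma(\cdot)$ is Euler's function. For the values $\Gamma_0=0.2$, $\Gamma_2=1$ and $\eta_1=\eta_2=\eta$ used in Ref.~\cite{KM}, we obtain
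\begin{equation}
w=2,\qquad \xi\simeq1.35\,\eta^{-2/3}\qquad(\eta\to0),
\end{equation}
where $\xi$ refers to the new mode. The edge mode of the clean point does survive, as stated in Ref.~\cite{KM}. However, the second mode, which was seen there at strong disorder, has no disorder threshold.

\section{Conclusion}

We have determined how weak disorder changes the edge modes of multicritical points in two-band BDI chains of arbitrary range. When the zeros on the unit circle have a common order $z\ge2$ and their total number is even, exactly half of them become edge modes. The new modes are controlled by a white-noise equation of order $z$. For even $z$, they are precisely the modes that the clean entanglement spectrum predicts and the clean open chain lacks. For the third-neighbor chain, we obtained the surrounding phase diagram in terms of Airy functions.

Some questions remain open. If $N_c$ is odd, or if zeros of different orders coexist, we prove only the bounds in Eq.~\eqref{bounds}. The exact count then depends on exponents smaller than $\kappa$. Our proof also gives no explicit value for $\sigma_0$, and it does not treat interactions or disorder that is correlated along the chain.

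\appendix

\section{Reduction to the critical zeros}\label{appA}

We treat Theorems~\ref{T1} and \ref{T3} together, with $f_\sigma=f$ in the first case. The symbols $O$ and $o$ refer to $\sigma\to0$ and are uniform in $n$ and in the realization. We extend the disorder to all $n\in\mathbb Z$.

Let $A$ be the clean transfer matrix of $f_\sigma$, whose eigenvalues are the zeros of $f_\sigma$. For $x\in\R^r$, let $\psi$ be the clean solution with $(\psi_0,\dots,\psi_{r-1})=x$. Solving Eq.~\eqref{rec} for its last term gives
\begin{equation}
A_nx=Ax-\sigma\,\frac{\sum_{\alpha=0}^rv_\alpha(n)\psi_\alpha}{\Gamma_r+\sigma v_r(n)}\,e,\qquad e=(0,\dots,0,1).
\label{kick}
\end{equation}

\subsection{Removing the other zeros}

Write $\R^r=V_>\oplus V_c\oplus V_<$, where the three spectral subspaces of $A$ belong to the zeros that tend to points outside, on, and inside the unit circle. They depend continuously on $f_\sigma$. We can choose norms and a constant $\theta<1$ such that, for small $\sigma$, the blocks of $A$ satisfy
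\begin{equation}
\|A_>^{-1}\|\le\theta,\qquad\|A_<\|\le\theta,\qquad\|A_c^{\pm1}\|\le\theta^{-1/2}.
\end{equation}

Consider the splitting of $A_n$ into blocks $A_n^{ij}$ with respect to $V_>$ and $V_c\oplus V_<$. The off-diagonal blocks are $O(\sigma)$, and $\|(A_n^{11})^{-1}\|\,\|A_n^{22}\|\le\theta^{1/2}+O(\sigma)$. For a sufficiently large constant $L$, the maps
\begin{equation}
Z_{n+1}=(A_n^{21}+A_n^{22}Z_n)(A_n^{11}+A_n^{12}Z_n)^{-1}
\end{equation}
are therefore uniform contractions of the ball $\|Z\|\le L\sigma$ into itself. Iterating from $n=-\infty$ gives a stationary solution $Z_n=O(\sigma)$ that depends only on $v(n-1),v(n-2),\dots$. It satisfies
\begin{equation}
\begin{pmatrix}1&0\\-Z_{n+1}&1\end{pmatrix}A_n\begin{pmatrix}1&0\\Z_n&1\end{pmatrix}
=\begin{pmatrix}A_n^{11}+A_n^{12}Z_n&A_n^{12}\\0&A_n^{22}-Z_{n+1}A_n^{12}\end{pmatrix}.
\end{equation}
The diagonal blocks have changed only by $O(\sigma^2)$. We repeat the construction in the lower block, with the splitting $V_c\oplus V_<$.

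Bounded changes of basis preserve Lyapunov exponents. Also, the exponents of a stationary block-triangular product with bounded factors and inverses are those of its diagonal blocks \cite{FK,Arnold}. The block on $V_>$ has positive exponents, and the block on $V_<$ has $w_{mc}$ negative exponents. All of these stay away from zero. The remaining exponents $\gamma_i^c$ are those of the middle block
\begin{equation}
C_n=\Pi A_n|_{V_c}+O(\sigma^2),
\label{Cn}
\end{equation}
where $\Pi$ is the spectral projection onto $V_c$. The matrix $C_n$ depends only on $v(n),v(n-1),\dots$.

\subsection{Rescaling}

Write a clean solution in $V_c$ as $\psi_n=\sum_j\zeta_j^n\phi_j(n)$, and let $\Delta$ be the forward difference. In Theorem~\ref{T1}, the envelopes obey $\Delta^{m_j}\phi_j=0$. In Theorem~\ref{T3}, Hurwitz's theorem shows that the critical zeros are $\zeta_1(1+\kappa s_i)$, where $P_\sigma(s)=\prod_i(s-s_i)\to P(s)$. The envelope then obeys $P_\sigma(\Delta/\kappa)\phi_1=0$. We use the coordinates
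\begin{equation}
y_{j,a}=\kappa^{-a}\Delta^a\phi_j(0),\qquad0\le a<m_j .
\end{equation}
Real solutions have conjugate coordinates at conjugate zeros. They form a real space of dimension $N_c$, which we equip with the norm $(\sum|y_{j,a}|^2)^{1/2}$. In these coordinates
\begin{equation}
A_c=U(1+\kappa B_\sigma).
\end{equation}
Here $U$ multiplies block $j$ by $\zeta_j$ and is orthogonal. The matrix $B_\sigma$ is block diagonal, with the companion matrices of $s^{m_j}$, or of $P_\sigma$, as its blocks. In particular, $(B_\sigma y)_{j,a}=y_{j,a+1}$ for $a<m_j-1$. It commutes with $U$ and converges to a matrix $B$.

We now transform Eq.~\eqref{kick}. Since $\psi_\alpha=\sum_l\zeta_l^\alpha[(1+\kappa B_\sigma)^\alpha y]_{l,0}$, we have
\begin{equation}
\sum_\alpha v_\alpha\psi_\alpha=\sum_{l=1}^pu_ly_{l,0}+O(\kappa)\|y\|.
\end{equation}
The clean solution with initial vector $e$ is $\Gamma_r\oint\zeta^n\,d\zeta/[2\pi if_\sigma(\zeta)]$, integrated over a large circle. Its envelope at $\zeta_j$ therefore satisfies
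\begin{equation}
\Delta^a\phi_j(0)=\frac{\Gamma_r\zeta_j}{2\pi i}\oint\frac{t^a\,dt}{f_\sigma(\zeta_j(1+t))},
\end{equation}
where the contour is a fixed small circle around $t=0$. These numbers are bounded. For $j\le q$ and $a=z-1$, they converge to $\Gamma_r\zeta_j/c_j$.

Since $\sigma\kappa^{1-z}=\kappa^{1/2}$, the components $(j,z-1)$ with $j\le q$ receive a random term of order $\kappa^{1/2}$. All other components have $a\le z-2$ and receive $O(\kappa^{3/2})$. The rescaling magnifies the $O(\sigma^2)$ terms of Eqs.~\eqref{kick} and \eqref{Cn} by at most $O(\kappa^{1-z})$. They become $O(\kappa^z)$, which is $o(\kappa)$ because $z\ge2$. We conclude that
\begin{equation}
C_n=U\left[1+\kappa B+\kappa^{1/2}\beta_\sigma X_n+o(\kappa)\right].
\label{normal}
\end{equation}
Here $\beta_\sigma\to1$ is a deterministic real number, equal to one in Theorem~\ref{T1}. The matrix $X_n$ is given by
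\begin{equation}
(X_ny)_{j,z-1}=-\frac1{c_j}\sum_{l=1}^pu_l(n)\,y_{l,0}\qquad(j\le q),
\label{X}
\end{equation}
with all other components equal to zero. The $X_n$ are independent and centered.

\section{Exponents of the continuum equation}\label{appB}

Let $\mathcal N$ be the real span of the matrices $U^{-n}XU^n$, where $n\in\mathbb Z$ and $X$ ranges over the support of $X_0$. Let $\mathcal W(x)$ be the Brownian motion in $\mathcal N$ whose covariance is the average over $n$ of the covariance of $U^{-n}X_0U^n$. It is nondegenerate in $\mathcal N$. We define $Y(x)$ by
\begin{equation}
dY=(B\,dx+d\mathcal W)\,Y,\qquad Y(0)=1.
\label{SDE}
\end{equation}
Because $z\ge2$, the product of any two elements of $\mathcal N$ vanishes. The It\^o and Stratonovich interpretations thus agree. The matrix $Y(1)$ and its inverse have finite moments of all orders.

The subspace $\mathcal T$ formed by the blocks $j\le q$ has dimension $D$ and is invariant. The restriction $Y|_{\mathcal T}$ is the fundamental solution of Eq.~\eqref{cont}, or of the equation in Theorem~\ref{T3}. In this Appendix, $\lambda_i$ denotes its exponents in either case. On the quotient by $\mathcal T$, the evolution is deterministic and $B$ is nilpotent. The full spectrum of $Y$ therefore consists of the $\lambda_i$ and $N_c-D$ zeros.

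\subsection{The group generated by the noise}

The only nonzero entries of $U^{-n}XU^n$ lie in the rows $(j,z-1)$ with $j\le q$ and in the columns $(l,0)$. They are given by Eq.~\eqref{noise}. By Eq.~\eqref{nondeg}, the possible rows $(\zeta_l^nu_l)_l$ span $\C^p$ for each $n$. By the Vandermonde determinant, the columns $(\zeta_j^{-n}/c_j)_j$ span $\C^q$ as $n$ varies. Hence the complexification $\mathcal N_\C$ contains every matrix supported on these rows and columns.

For $X\in\mathcal N_\C$, put $X(t)=e^{-tB}Xe^{tB}$. We will use the following fact twice.

\begin{lemma}\label{Lspan}
Suppose that $y$ has a nonzero component in block $l$. Then the vectors $X(t)y$, with $t\in[0,1]$ and $X\in\mathcal N_\C$ supported on the column $(l,0)$, span $\mathcal T_\C$.
\end{lemma}
\begin{proof}
These vectors include $(e^{tB}y)_{l,0}\,e^{-tB}e_{j,z-1}$ for each $j\le q$, where $e_{j,z-1}$ is a basis vector. The scalar factor is analytic in $t$, and its first $m_l$ derivatives at zero, starting from order zero, are the $y_{l,a}$. It therefore has only isolated zeros. The vectors $e^{-tB}e_{j,z-1}$ span block $j$, since $e_{j,z-1}$ is cyclic for a companion matrix.
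\end{proof}

By the support theorem \cite{StV}, the support of $Y(1)$ contains $e^{(1-t)B}e^Xe^{tB}$ for all $X\in\mathcal N$ and $t\in[0,1]$. Let $G$ be the Zariski closure of the semigroup generated by this support. It is a group \cite{GM}. It contains $e^B$ and hence every $e^{X(t)}$. Thus $G$ contains the connected group whose Lie algebra $\mathfrak h$ is generated by the matrices $X(t)$. By analyticity in $t$, we have $[B,\mathfrak h]\subset\mathfrak h$.

\begin{lemma}\label{Lsimple}
The $\lambda_i$ are distinct. In the setting of Theorem~\ref{T1}, they also satisfy $\lambda_i=-\lambda_{D+1-i}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{Lspan}, $\mathfrak h_\C$ acts irreducibly on $\mathcal T_\C$. Its restriction is traceless and contains a matrix of rank one. An irreducible complex linear Lie algebra containing a matrix of rank one is $\mathfrak{sl}$ or $\mathfrak{sp}$ of the whole space, possibly extended by the scalars \cite{GQS}. Therefore $\mathfrak h|_{\mathcal T}$ is $\mathfrak{sl}(D,\R)$ or $\mathfrak{sp}(D,\R)$. In the second case, the invariant form is unique up to a factor and so can be chosen real. Let $G_0$ be the corresponding group, $SL(D,\R)$ or $Sp(D,\R)$.

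Since $B|_{\mathcal T}$ normalizes this Lie algebra, it differs from one of its elements by a scalar. After a deterministic scalar factor is removed, $Y(1)|_{\mathcal T}$ takes values in $G_0$. By the support argument above, it generates a Zariski-dense semigroup there. A product of independent, identically distributed matrices with finite logarithmic moments that is Zariski dense in $SL(D,\R)$ or $Sp(D,\R)$ has distinct Lyapunov exponents \cite{GM,BQ}. This proves the first claim.

For the second claim, let $R$ multiply $y_{j,a}$ by $(-1)^a$. In Theorem~\ref{T1} we have $RBR=-B$, and $RXR=(-1)^{z-1}X$ for $X\in\mathcal N$. Reading the Brownian increments in reverse order shows that $Y(1)^{-1}$ has the law of the solution of Eq.~\eqref{SDE} with $(B,\mathcal W)$ replaced by $(-B,-\mathcal W)$. Since $\mathcal W$ and $-\mathcal W$ have the same law, $Y(1)^{-1}$ has the law of $RY(1)R$. Inverting the factors of an independent product reverses the signs of its exponents, and conjugation by $R$ preserves them. Restriction to $\mathcal T$ gives the claim.
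\end{proof}

This proves Theorem~\ref{T1}(i) and the distinctness in Theorem~\ref{T3}.

\subsection{Growth of volumes}

Let $\Lambda_k$ be the sum of the $k$ largest exponents of $Y$. We represent a $k$-dimensional plane $W$ by a decomposable $k$-vector $\omega$. The Furstenberg--Kifer theorem \cite{FK}, applied to the $k$th exterior power, states the following. For each $\omega$, the limit
\begin{equation}
\rho(W)=\lim_{x\to\infty}x^{-1}\ln\|Y(x)\omega\|
\end{equation}
exists almost surely and is nonrandom. It equals $\Lambda_k$ outside a proper linear subspace $\mathcal E$ that is invariant under the support of $Y(1)$, and it is smaller on $\mathcal E$.

\begin{lemma}\label{Lplanes}
Let $k\le D$ if $N_c=D$, and let $k\le d$ otherwise. Then $\rho(W)=\Lambda_k=\lambda_1+\dots+\lambda_k$ for every $k$-plane $W$.
\end{lemma}
\begin{proof}
The formula for $\Lambda_k$ is immediate if $N_c=D$, and it follows from $\lambda_d>0$ otherwise. Let $\mathcal S$ be the set of planes with $\omega\in\mathcal E$. It is compact and invariant under $G$. Suppose that it is not empty.

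Choose $W\in\mathcal S$ with the largest value of $\dim(W\cap\mathcal T)$. If there is a vector $y\in W\setminus\mathcal T$, it has a nonzero component in a block $l>q$, and $\dim(W\cap\mathcal T)<D$. The matrices in $\mathcal N_\C$ supported on the columns with $l>q$ are spanned by real ones. Lemma~\ref{Lspan} thus gives such a real $X$ and a value of $t$ with $X(t)y\notin W\cap\mathcal T$. The matrix $X(t)$ maps into $\mathcal T$ and vanishes on $\mathcal T$, so $1+sX(t)\in G$ for all real $s$. Any limit point of $[1+sX(t)]W$ as $s\to\infty$ belongs to $\mathcal S$ and contains both $W\cap\mathcal T$ and $X(t)y$. This contradicts the choice of $W$. Hence $W\subset\mathcal T$.

It follows that $\mathcal S$ contains the closure of the $G_0$-orbit of $W$. This closure contains a distinguished orbit $\mathcal O$. For $SL(D,\R)$, it consists of all $k$-planes in $\mathcal T$. For $Sp(D,\R)$, the orbits are labeled by the rank of the symplectic form on the plane, and the orbit of minimal rank lies in the closure of every other. In that case $\mathcal O$ consists of the isotropic planes if $k\le D/2$, and of the coisotropic planes otherwise.

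By the singular value decomposition within $G_0$, each element of $G_0$ attains its largest expansion of $k$-volume on a plane in $\mathcal O$. The norm of $Y(x)$ on the linear span of the $k$-vectors of $\mathcal O$ thus grows at the rate $\lambda_1+\dots+\lambda_k=\Lambda_k$. But this span lies in $\mathcal E$, where every vector of a basis grows more slowly. This is a contradiction.
\end{proof}

\section{Convergence of the lattice exponents}\label{appC}

We now pass from Eq.~\eqref{normal} to the infinite chain. The method of averaging stationary measures is related to that of Ref.~\cite{SSB2}. Put $\Sigma_k(\sigma)=\gamma_1^c+\dots+\gamma_k^c$.

\begin{lemma}\label{Lconv}
For every $k\le N_c$, we have $\limsup_{\sigma\to0}\Sigma_k(\sigma)/\kappa\le\Lambda_k$. For the values of $k$ in Lemma~\ref{Lplanes}, we have $\Sigma_k(\sigma)/\kappa\to\lambda_1+\dots+\lambda_k$.
\end{lemma}
\begin{proof}
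Choose a uniformly distributed $k$-plane, independent of the disorder, and let $\omega_0$ represent it. Put $\omega_{n+1}=C_n\omega_n$. Decomposable vectors span the exterior power, so $\omega_0$ almost surely avoids any given proper subspace. The Oseledets theorem and bounded convergence then give $n^{-1}\E\ln\|\omega_n\|\to\Sigma_k(\sigma)$. By Appendix~\ref{appA}, $\omega_n$ is independent of $v(n)$.

Let $F$ be either $F_0(\omega)=\ln\|\omega\|$ or a smooth function of the plane. For a matrix $M$, write $\mathcal D_MF(\omega)=\partial_tF(e^{tM}\omega)|_{t=0}$. In both cases, the derivatives of $F$ are smooth functions on the compact Grassmannian. Since $X_n^2=0$, the bracket in Eq.~\eqref{normal} equals $\exp[\kappa^{1/2}\beta_\sigma X_n+\kappa B+o(\kappa)]$. Taylor's formula and $\E X_n=0$ give
\begin{equation}
\E[F(\omega_{n+1})\,|\,\omega_n]=F(U\omega_n)+\kappa\,\mathcal L(F\circ U)(\omega_n)+o(\kappa),
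\qquad\mathcal L=\mathcal D_B+\tfrac12\E\,\mathcal D_{X_0}^2 .
\label{taylor}
\end{equation}

At fixed $\sigma$, let $\nu_\sigma$ be a weak limit point, as $N\to\infty$, of the average of the laws of the first $N$ planes. Averaging Eq.~\eqref{taylor} over $n$ and using $F_0\circ U=F_0$, we obtain
\begin{align}
\Sigma_k(\sigma)&=\kappa\int\mathcal LF_0\,d\nu_\sigma+o(\kappa),\label{furst}\\
\int(F-F\circ U)\,d\nu_\sigma&=\kappa\int\mathcal L(F\circ U)\,d\nu_\sigma+o(\kappa),\label{stat}
\end{align}
where $F$ is any smooth function of the plane.

Every sequence $\sigma\to0$ has a subsequence along which $\nu_\sigma$ converges to a measure $\nu$. By Eq.~\eqref{stat}, $\nu$ is invariant under $U$, and hence under the compact group $\mathcal K$ generated by $U$. If $F$ is also invariant under $\mathcal K$, dividing Eq.~\eqref{stat} by $\kappa$ gives $\int\mathcal LF\,d\nu=0$.

Let $\bar F$ be the average of $F$ over $\mathcal K$, and let $\bar{\mathcal L}$ be the average of the conjugates of $\mathcal L$. The operator $\bar{\mathcal L}$ is the generator of Eq.~\eqref{SDE} and commutes with $\mathcal K$. For every smooth $F$ we therefore have
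\begin{equation}
\int\bar{\mathcal L}F\,d\nu=\int\bar{\mathcal L}\bar F\,d\nu=\int\mathcal L\bar F\,d\nu=0 .
\end{equation}
The semigroup of the diffusion preserves smooth functions, so $\nu$ is stationary for it. Stationarity and It\^o's formula give, for every $x>0$,
\begin{equation}
\int\mathcal LF_0\,d\nu=\int\bar{\mathcal L}F_0\,d\nu
=\frac1x\int\E\ln\frac{\|Y(x)\omega\|}{\|\omega\|}\,d\nu .
\end{equation}
Let $x\to\infty$ through the integers. The logarithm is bounded in modulus by a sum of $x$ independent, identically distributed integrable variables that do not depend on $\omega$. The right-hand side thus tends to $\int\rho\,d\nu$.

By Eq.~\eqref{furst}, every limit point of $\Sigma_k(\sigma)/\kappa$ is of the form $\int\rho\,d\nu$. The inequality $\rho\le\Lambda_k$ gives the first claim, and Lemma~\ref{Lplanes} gives the second.
\end{proof}

If $N_c=D$, taking differences in $k$ gives $\gamma_i^c/\kappa\to\lambda_i$ for all $i$. This completes the proof of Theorem~\ref{T3}, and of Theorem~\ref{T1} in this case.

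If $N_c>D$, Lemma~\ref{Lconv} gives $\gamma_i^c/\kappa\to\lambda_i$ for $i\le d$. Since $\Lambda_{d+1}=\Lambda_d$, it also gives $\limsup\gamma_{d+1}^c/\kappa\le0$. To control the lower half of the spectrum, we read Eq.~\eqref{rec} from right to left. This gives a chain of the same type, with polynomial $\zeta^rf(1/\zeta)$ and with exponents $-\gamma_i$. Its data are
\begin{equation}
\tilde\zeta_j=\zeta_j^{-1},\qquad\tilde c_j=(-1)^z\zeta_j^{-r}c_j,\qquad\tilde u_j=\zeta_j^{-r}u_j .
\end{equation}
Condition~\eqref{nondeg} still holds. The matrices in Eq.~\eqref{noise} change only by the sign $(-1)^z$ and by $n\to-n-r$. Their averaged covariance, and hence the $\lambda_i$, are unchanged. Applying the previous conclusions to the reversed chain gives $\gamma^c_{N_c+1-i}/\kappa\to-\lambda_i$ for $i\le d$, and $\liminf\gamma^c_{N_c-d}/\kappa\ge0$. The exponents between $\gamma^c_{d+1}$ and $\gamma^c_{N_c-d}$ are thus $o(\kappa)$. This completes the proof of Theorem~\ref{T1}.

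\section{Couplings in both directions}\label{appD}

A general two-band BDI chain of finite range has the function $\zeta^sf(\zeta)$ with $s\in\mathbb Z$. Let $n_a$ and $n_b$ be its numbers of edge modes on the two sublattices, and let $w$ refer to the chain in Eq.~\eqref{H}. We show that
\begin{equation}
n_a-n_b=w+s
\label{shift}
\end{equation}
almost surely, whenever no $\gamma_i$ vanishes. This holds in particular in the case of Eq.~\eqref{main}. The winding number in Eq.~\eqref{went} shifts by the same $s$.

For $s\ge0$, the chain is that of Eq.~\eqref{H} with $s$ additional uncoupled $a$ sites, and Eq.~\eqref{shift} is immediate. For $s<0$, it is obtained by deleting the first $|s|$ sites of sublattice $a$. Let $J\subset\R^{|s|}$ be the space of values that the $w$ decaying solutions of Eq.~\eqref{rec} take on these sites. Then $n_a=w-\dim J$.

A zero-energy solution $\chi$ on sublattice $b$ now obeys $\sum_\alpha\Gamma_\alpha(m-\alpha)\chi_{m-\alpha}=h_m$, where $\chi_n=0$ for $n<0$, and $h$ is an arbitrary vector supported on the deleted sites. Each $h$ determines one $\chi$. For any solution $\psi$ of Eq.~\eqref{rec} and any $N\ge\max(|s|,r)$, summation by parts gives
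\begin{equation}
\sum_mh_m\psi_m=-\sum_{m=N}^{N+r-1}\psi_m\sum_{n=m-r}^{N-1}\Gamma_{m-n}(n)\chi_n .
\end{equation}
The covector multiplying $x_N$ on the right thus evolves by the inverse transposed transfer matrices. It is related to $(\chi_{N-r},\dots,\chi_{N-1})$ by a bounded triangular matrix with bounded inverse. When no exponent vanishes, the Oseledets theorem \cite{Arnold} shows that this covector decays exponentially if it annihilates the decaying solutions, and grows exponentially otherwise. Hence $\chi$ is normalizable exactly when $h\perp J$. This gives $n_b=|s|-\dim J$ and proves Eq.~\eqref{shift}.

\begin{thebibliography}{99}

\bibitem{VJP} R. Verresen, N. G. Jones, and F. Pollmann, Topology and edge modes in quantum critical chains, Phys. Rev. Lett. \textbf{120}, 057001 (2018).

\bibitem{JV} N. G. Jones and R. Verresen, Asymptotic correlations in gapped and critical topological phases of 1D quantum systems, J. Stat. Phys. \textbf{175}, 1164 (2019).

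\bibitem{VTJP} R. Verresen, R. Thorngren, N. G. Jones, and F. Pollmann, Gapless topological phases and symmetry-enriched quantum criticality, Phys. Rev. X \textbf{11}, 041059 (2021).

\bibitem{KM} R. R. Kumar and P. Marra, Topologically nontrivial multicritical points, arXiv:2507.11120.

\bibitem{CY} K.-H. Chou and X.-J. Yu, Topologically enforced Lifshitz multicriticality in one dimension, arXiv:2606.07380.

\bibitem{LH} H. Li and F. D. M. Haldane, Phys. Rev. Lett. \textbf{101}, 010504 (2008).

\bibitem{Fid} L. Fidkowski, Entanglement spectrum of topological insulators and superconductors, Phys. Rev. Lett. \textbf{104}, 130502 (2010).

\bibitem{TAI} J. Li, R.-L. Chu, J. K. Jain, and S.-Q. Shen, Topological Anderson insulator, Phys. Rev. Lett. \textbf{102}, 136806 (2009).

\bibitem{MS} I. Mondragon-Shem, T. L. Hughes, J. Song, and E. Prodan, Topological criticality in the chiral-symmetric AIII class at strong disorder, Phys. Rev. Lett. \textbf{113}, 046802 (2014).

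\bibitem{Altland} A. Altland, D. Bagrets, L. Fritz, A. Kamenev, and H. Schmiedt, Quantum criticality of quasi-one-dimensional topological Anderson insulators, Phys. Rev. Lett. \textbf{112}, 206602 (2014).

\bibitem{LLK} S. Lieu, D. K. K. Lee, and J. Knolle, Disorder protected and induced local zero-modes in longer-range Kitaev chains, arXiv:1804.10908.

\bibitem{DSV} W. DeGottardi, D. Sen, and S. Vishveshwara, Phys. Rev. Lett. \textbf{110}, 146404 (2013).

\bibitem{AWT} \.I. Adagideli, M. Wimmer, and A. Teker, Phys. Rev. B \textbf{89}, 144506 (2014).

\bibitem{Halperin} B. I. Halperin, Green's functions for a particle in a one-dimensional random potential, Phys. Rev. \textbf{139}, A104 (1965).

\bibitem{DG} B. Derrida and E. Gardner, Lyapounov exponent of the one dimensional Anderson model: weak disorder expansions, J. Physique \textbf{45}, 1283 (1984).

\bibitem{SSB1} C. Sadel and H. Schulz-Baldes, Scaling diagram for the localization length at a band edge, arXiv:math-ph/0702051.

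\bibitem{PW} M. A. Pinsky and V. Wihstutz, Lyapunov exponents of nilpotent It\^o systems, Stochastics \textbf{25}, 43 (1988).

\bibitem{SV} C. Sadel and B. Vir\'ag, A central limit theorem for products of random matrices and GOE statistics for the Anderson model on long boxes, arXiv:1411.1040, Appendix B.

\bibitem{SSH} W. P. Su, J. R. Schrieffer, and A. J. Heeger, Solitons in polyacetylene, Phys. Rev. Lett. \textbf{42}, 1698 (1979).

\bibitem{Kitaev} A. Y. Kitaev, Unpaired Majorana fermions in quantum wires, Phys. Usp. \textbf{44}, 131 (2001).

\bibitem{Arnold} L. Arnold, \emph{Random Dynamical Systems} (Springer, 1998).

\bibitem{GS} G. M. Graf and J. Shapiro, The bulk-edge correspondence for disordered chiral chains, arXiv:1801.09487.

\bibitem{BS} A. B\"ottcher and B. Silbermann, \emph{Analysis of Toeplitz Operators}, 2nd ed. (Springer, 2006).

\bibitem{CLTT} A. Comtet, J. M. Luck, C. Texier, and Y. Tourigny, The Lyapunov exponent of products of random $2\times2$ matrices close to the identity, arXiv:1208.6430.

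\bibitem{FK} H. Furstenberg and Y. Kifer, Random matrix products and measures on projective spaces, Israel J. Math. \textbf{46}, 12 (1983).

\bibitem{StV} D. W. Stroock and S. R. S. Varadhan, On the support of diffusion processes with applications to the strong maximum principle, Proc. Sixth Berkeley Symp. Math. Statist. Probab. \textbf{3}, 333 (1972).

\bibitem{GM} I. Ya. Goldsheid and G. A. Margulis, Lyapunov indices of a product of random matrices, Russian Math. Surveys \textbf{44}(5), 11 (1989).

\bibitem{GQS} V. Guillemin, D. Quillen, and S. Sternberg, The classification of the irreducible complex algebras of infinite type, J. Analyse Math. \textbf{18}, 107 (1967). See also N. M. Katz, \emph{Exponential Sums and Differential Equations} (Princeton University Press, 1990), Chap.~1.

\bibitem{BQ} Y. Benoist and J.-F. Quint, \emph{Random Walks on Reductive Groups} (Springer, 2016).

\bibitem{SSB2} C. Sadel and H. Schulz-Baldes, Random Lie group actions on compact manifolds: a perturbative analysis, Ann. Probab. \textbf{38}, 2224 (2010).

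\end{thebibliography}
\end{document}
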